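\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mbb}{\mathbb}
\newcommand{\no}{\noindent}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Non--autonomous basins of a pair of automorphisms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
Bera, Pal and Verma showed that certain non--autonomous basins generated by two automorphisms of $\mbb C^2$ are biholomorphic to $\mbb C^2$, by reducing the question to a theorem of Peters. We give a short and self--contained proof of their result, with the eigenvalues ordered as in their argument. A single geometric series, used three times, conjugates the sequence exactly to a sequence of triangular maps, and the biholomorphism can then be written down.
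\end{abstract}

\maketitle

\section{Introduction}

\no Consider a holomorphic automorphism of a complex manifold that is hyperbolic on an invariant compact set. Bedford asked whether the stable manifolds through the points of this set are all biholomorphic to complex Euclidean space. Jonsson--Varolin \cite{JV} showed that almost all of them are, with respect to any invariant probability measure. Forn\ae ss--Stens\o nes \cite{FSt} reduced the question to one about the basin
\[
\Omega_{\{f_n\}}=\{z\in\mbb C^k : f_n\circ\cdots\circ f_1(z)\to 0 \text{ as } n\to\infty\}
\]
of a sequence of automorphisms of $\mbb C^k$ fixing the origin:

\medskip

\no {\it Conjecture:} If there are constants $0<C<D<1$ such that $C\|z\|\le\|f_n(z)\|\le D\|z\|$ on the unit ball for every $n$, then $\Omega_{\{f_n\}}$ is biholomorphic to $\mbb C^k$.

\medskip

\no For a constant sequence this is the theorem of Sternberg \cite{St} and Rosay--Rudin \cite{RR}. Wold \cite{Wold} treated the case $D^2<C$, and further cases are in \cite{Peters}, \cite{AAM} and \cite{PS}. The general statement is the main theorem of a long paper of Bera--Verma \cite{BV}. None of these results will be used in our proofs.

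\medskip

\no Problem 22 of the survey \cite{Survey} singles out sequences made up of only two maps. This note is about the partial answer given by Bera--Pal--Verma \cite[Theorem 1.1]{BPV}.

\begin{thm}\label{main}
Let $F$ and $G$ be automorphisms of $\mbb C^2$ that fix the origin, with
\[
F'(0)=\diag(\alpha,\beta),\qquad G'(0)=\diag(\beta,\alpha),\qquad 0<|\beta|\le|\alpha|<1,
\]
and let $r>2$ satisfy $|\alpha|^r<|\beta|$. Put $H_{p,q}=F^p\circ G^q$. Suppose that the non--negative integers $p(k)$, $q(k)$, $k\ge1$, satisfy one of the following:
\begin{enumerate}
\item[(i)] $\sup_k q(k)<\infty$, and for all $k$, $p(k)\ge1$ and $q(k)\le\big(2+\frac{3}{r-2}\big)p(k)$;
\item[(ii)] $\sup_k p(k)<\infty$, and for all $k$, $q(k)\ge1$ and $p(k)\le\big(2+\frac{3}{r-2}\big)q(k)$.
\end{enumerate}
Then the basin of the sequence $\{H_{p(k),q(k)}\}$ is biholomorphic to $\mbb C^2$.
\end{thm}

\no The ordering $|\beta|\le|\alpha|$ is not displayed in the statement in \cite{BPV}, but it holds in the examples there and the proof relies on it. Theorem \ref{main} is thus the full result established in that paper. If the printed statement is read with no ordering, our argument also covers $|\beta|^r<|\alpha|<|\beta|$, but it does not cover $|\alpha|\le|\beta|^r$. In that range the argument of \cite{BPV} fails as well, and the only source we know is the general theorem of \cite{BV}. Details are in Remark \ref{ordering}.

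\medskip

\no As in \cite{BPV}, the theorem is obtained by cutting the maps $H_{p,q}$ into words of bounded length and applying the following criterion.

\begin{prop}\label{criterion}
Let $\{f_n\}$ be a sequence chosen from finitely many automorphisms of $\mbb C^2$ that fix the origin. Suppose that $f_n'(0)=\diag(a_n,b_n)$, where
\begin{equation}\label{order}
|b_n|^2<|a_n|<1
\end{equation}
for every $n$. Then $\Omega_{\{f_n\}}$ is biholomorphic to $\mbb C^2$.
\end{prop}

\no All the analysis lies in this proposition. It is a special case of the theorem of Peters \cite{Peters} on correctly ordered sequences, which \cite{BPV} quotes, and our contribution is a direct proof of it. Peters follows the scheme of \cite{RR}. He builds an approximate conjugacy with triangular maps, one Taylor coefficient at a time, by an induction on the degree, the component and the monomial. He then bounds the growth of the inverses of long compositions of the triangular maps, raises the order of approximation to beat this growth, and passes to a limit. Separate arguments show that the limit is injective and surjective.

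\medskip

\no We need none of these steps. Condition \eqref{order} says exactly that the classical limit of Koenigs \cite{Ko} converges in the {\it first} coordinate. Once that coordinate is linear, the maps send vertical lines to vertical lines, and the same device makes them affine on each line. What is left is a function of one variable, and a third application removes the tail of its Taylor series. The resulting conjugacy is exact, so it extends to the basin without any limit being taken.

\medskip

\no The triangular model and the passage from a local conjugacy to the basin are standard, see \cite{RR}, \cite{Peters} and \cite{AAM}. In \cite{AAM} exact conjugacies are also obtained, starting from conjugacies of jets of high order. The plan of finding one coordinate first and then working along its fibres is familiar from the study of parabolic basins, see for instance \cite{Ueda} and \cite{BRS}.

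\section{Proof of Theorem \ref{main} and Proposition \ref{criterion}}

\no We write $z=(x,y)$ for a point of $\mbb C^2$, and $\|\cdot\|$ for the Euclidean norm and its operator norm. All balls are centred at the origin. For a sequence of maps $\{f_n\}$, let
\[
f_{m,n}=f_{n-1}\circ\cdots\circ f_m \quad (n>m), \qquad f_{m,m}=\mathrm{id}.
\]

\begin{defn}
A sequence of holomorphic germs at $0\in\mbb C^2$, with values in $\mbb C$ or $\mbb C^2$, is {\it bounded} if its members vanish at the origin and are defined and uniformly bounded on a common ball. A {\it change of coordinates} is a bounded sequence $\{h_n\}$ with $h_n'(0)=I$ for all $n$.
\end{defn}

\no We record two consequences of the Cauchy estimates. First, if the members of a bounded sequence $\{\psi_n\}$ vanish to order at least $d$, then $\|\psi_n(z)\|\le C\|z\|^d$ on a common ball, with $C$ independent of $n$. In particular, termwise compositions of bounded sequences are bounded. Second, a change of coordinates satisfies $\|h_n'-I\|\le1/2$ for all $n$ on every small enough ball $B$. By the contraction principle,
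\begin{equation}\label{inverse}
h_n \text{ is injective on } B \quad\text{and}\quad h_n(B)\supset\tfrac12B.
\end{equation}
So the inverses $h_n^{-1}$ form a change of coordinates too. It follows that if $\{f_n\}$ is bounded, then the {\it conjugate} sequence $\{h_{n+1}\circ f_n\circ h_n^{-1}\}$ is bounded and has the same linear parts.

\begin{lem}\label{series}
Let $\{f_n\}$ be a bounded sequence of maps into $\mbb C^2$, and let $\{\psi_n\}$ be a bounded sequence of functions vanishing to order at least $d\ge1$. Let $\la_n\in\mbb C$ be such that the pairs $(f_n'(0),\la_n)$ take finitely many values and
\[
\|f_n'(0)\|^d<|\la_n|\le1.
\]
Then there is a bounded sequence of functions $\{\chi_n\}$, vanishing to order at least $d$, such that
\begin{equation}\label{equation}
\psi_n+\chi_{n+1}\circ f_n=\la_n\chi_n \quad\text{for all } n.
\end{equation}
\end{lem}

\begin{proof}
We have $f_n(z)=f_n'(0)z+O(\|z\|^2)$ uniformly in $n$. Hence there are constants $0<\theta<1$, $C>0$ and a ball $B$ on which, for all $n$,
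\[
\|f_n(z)\|^d\le\theta|\la_n|\,\|z\|^d \quad\text{and}\quad |\psi_n(z)|\le C|\la_n|\,\|z\|^d.
\]
In particular $f_n(B)\subset B$. On $B$, set
\[
\chi_m=\sum_{n\ge m}\frac{\psi_n\circ f_{m,n}}{\la_m\cdots\la_n}.
\]
The term of index $n$ has modulus at most $C\theta^{n-m}\|z\|^d$. Thus the series converges uniformly and $|\chi_m(z)|\le C\|z\|^d/(1-\theta)$. Separating its first term gives \eqref{equation}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
The sequence $\{f_n\}$ is bounded. The numbers $a_n$, $b_n$ are non--zero and take finitely many values, and \eqref{order} gives
\begin{equation}\label{norm}
\|f_n'(0)\|^2=\max\{|a_n|^2,|b_n|^2\}<|a_n|<1.
\end{equation}
In each of the first three steps we pass to a conjugate sequence of germs, which is again denoted by $\{f_n\}$.

\medskip

\no {\it Step 1: The first component can be made linear.}

\smallskip

\no Write the first component of $f_n$ as $a_nx+\psi_n$, where $\psi_n$ vanishes to order at least $2$. By \eqref{norm}, Lemma \ref{series} applies with $d=2$ and $\la_n=a_n$. The functions $u_n=x+\chi_n$ satisfy
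\[
u_{n+1}\circ f_n=a_nx+\psi_n+\chi_{n+1}\circ f_n=a_nu_n.
\]
After the change of coordinates $h_n=(u_n,y)$, the maps therefore have the form
\[
f_n(x,y)=\big(a_nx,\;g_n(x,y)\big).
\]

\medskip

\no {\it Step 2: The second component can be made affine in $y$.}

\smallskip

\no Since $\partial_yg_n=b_n+O(\|z\|)$ uniformly in $n$, the principal logarithms $\psi_n=\log(\partial_yg_n/b_n)$ form a bounded sequence. Apply Lemma \ref{series} with $d=1$ and $\la_n=1$, and put
\[
v_n(x,y)=\int_0^y e^{\chi_n(x,t)}\,dt=y+O(\|z\|^2).
\]
The first component of $f_n$ does not depend on $y$, so the chain rule and \eqref{equation} give
\[
\partial_y(v_{n+1}\circ f_n)=e^{\chi_{n+1}\circ f_n}\,b_ne^{\psi_n}=b_ne^{\chi_n}=b_n\,\partial_yv_n.
\]
Hence $v_{n+1}\circ f_n=b_nv_n+c_n(x)$, where the functions $c_n(x)=v_{n+1}(f_n(x,0))$ form a bounded sequence. After the change of coordinates $h_n=(x,v_n)$,
\[
f_n(x,y)=\big(a_nx,\;b_ny+c_n(x)\big).
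\]

\medskip

\no {\it Step 3: The functions $c_n$ can be made polynomial.}

\smallskip

\no Fix $d\ge2$ such that $\|f_n'(0)\|^d<|b_n|$ for all $n$. Write $c_n=P_n+\psi_n$, where $P_n$ consists of the terms of degree less than $d$ in the Taylor series of $c_n$. Then $P_n(0)=0$, and the coefficients of the $P_n$ are uniformly bounded by the Cauchy estimates. So Lemma \ref{series} applies to $\{\psi_n\}$ with $\la_n=b_n$, and the functions $w_n=y+\chi_n$ satisfy
\[
w_{n+1}\circ f_n=b_ny+P_n(x)+\psi_n+\chi_{n+1}\circ f_n=b_nw_n+P_n(x).
\]
The change of coordinates $h_n=(x,w_n)$ turns $f_n$ into
\[
T_n(x,y)=\big(a_nx,\;b_ny+P_n(x)\big),
\]
which is an automorphism of $\mbb C^2$.

\smallskip

\no Every orbit $(x_{n+1},y_{n+1})=T_n(x_n,y_n)$ in $\mbb C^2$ tends to the origin. Indeed $x_n\to0$, hence $P_n(x_n)\to0$, and then $y_n\to0$ because $|y_{n+1}|\le b|y_n|+|P_n(x_n)|$ with $b=\max_n|b_n|<1$.

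\medskip

\no {\it Step 4: The biholomorphism.}

\smallskip

\no Return to the original automorphisms $f_n$, and let $\{\phi_n\}$ be the composite of the three changes of coordinates. Choose $0<\theta<1$ and a ball $B$ such that every $\phi_n$ satisfies \eqref{inverse} and
\[
\|f_n(z)\|\le\theta\|z\|, \qquad \phi_{n+1}\circ f_n(z)=T_n\circ\phi_n(z)
\]
for all $z\in B$ and all $n$. By the first relation, the open sets $\Omega_n=f_{1,n}^{-1}(B)$ increase and their union is $\Omega_{\{f_n\}}$. By the second, the injective holomorphic maps
\[
\Phi_n=T_{1,n}^{-1}\circ\phi_n\circ f_{1,n}:\Omega_n\to\mbb C^2
\]
satisfy $\Phi_{n+1}=\Phi_n$ on $\Omega_n$. Together they define an injective holomorphic map $\Phi$ on $\Omega_{\{f_n\}}$. Its image contains $T_{1,n}^{-1}(\frac12B)$ for every $n$, and these sets cover $\mbb C^2$ since all orbits of $\{T_n\}$ tend to the origin. Thus $\Phi$ is a biholomorphism onto $\mbb C^2$.
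\end{proof}

\no It remains to check \eqref{order} for the maps in the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i). Call a pair of integers $(p,q)$ {\it admissible} if $p\ge1$, $q\ge0$ and $(r-2)q\le(2r-1)p$. The last condition is the inequality in (i), so each $(p(k),q(k))$ is admissible.

\medskip

\no {\it Claim:} If $(p,q)$ is admissible, then $H_{p,q}'(0)=\diag(a,b)$ with $|b|^2<|a|<1$.

\medskip

\no Here $a=\alpha^p\beta^q$ and $b=\beta^p\alpha^q$, so $|a|<1$. Write $|\beta|=|\alpha|^s$, where $1\le s<r$. Then
\[
|b|^2/|a|=|\alpha|^{\ell(s)}, \qquad\text{where}\quad \ell(t)=(2t-1)p-(t-2)q.
\]
The function $\ell$ is affine, with $\ell(1)=p+q>0$ and $\ell(r)\ge0$. Hence $\ell(s)>0$, which proves the claim.

\medskip

\no Choose an integer $M\ge1$ with $q(k)\le M$ for all $k$. Whenever $p(k)>M$, replace the term $H_{p(k),q(k)}$ of the sequence by $H_{M,q(k)}$ followed by $p(k)-M$ copies of $F=H_{1,0}$. The pairs $(M,q(k))$ and $(1,0)$ are admissible. So every term of the new sequence is one of the finitely many maps $H_{p,q}$ with $(p,q)$ admissible and $p,q\le M$. By Proposition \ref{criterion}, its basin is biholomorphic to $\mbb C^2$.

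\smallskip

\no The two sequences have the same basin. Indeed, each old orbit is a subsequence of the corresponding new one. Also, $F$ and $G$ both contract a small ball by a factor less than $1$, so a new orbit that enters this ball tends to the origin.

\medskip

\no Now assume (ii), and let $\tau(x,y)=(y,x)$. The maps $\tilde F=\tau\circ G\circ\tau$ and $\tilde G=\tau\circ F\circ\tau$ have the same linear parts as $F$ and $G$ respectively, and
\[
\tau\circ H_{p(k),q(k)}\circ\tau=\tilde G^{p(k)}\circ\tilde F^{q(k)}.
\]
The pairs $(q(k),p(k))$ are admissible, and the claim does not depend on the order of the factors. The argument above therefore applies with $p$ and $q$ interchanged, the surplus copies of $\tilde F$ being split off at the beginning of each term instead of the end.
\end{proof}

\begin{rem}\label{ordering}
The ordering of the eigenvalues enters \cite{BPV} in Case 1 of the proof of Theorem 1.1, through the estimate $|\alpha|^{2q-p}|\beta|^{2p-q}\le|\alpha|^{p+q}$. For $2p>q$, this estimate is equivalent to $|\beta|\le|\alpha|$.

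Conjugating both $F$ and $G$ by $\tau$ interchanges $\alpha$ and $\beta$ and leaves $p(k)$, $q(k)$ unchanged. So Theorem \ref{main} holds in either order, provided that
\[
\max\{|\alpha|,|\beta|\}^r<\min\{|\alpha|,|\beta|\}.
\]
When $|\alpha|<|\beta|$, the inequality $|\alpha|^r<|\beta|$ alone holds for every $r>2$, and so no longer ties $r$ to the eigenvalues. For example, take $\alpha=2^{-5}$, $\beta=2^{-1}$ and $r=3$. Then (i) allows both $H_{1,0}$ and $H_{1,5}$, whose linear parts are $\diag(2^{-5},2^{-1})$ and $\diag(2^{-10},2^{-26})$. In neither order of the coordinates do both satisfy \eqref{order}. Arbitrary sequences of these two maps thus lie outside both Proposition \ref{criterion} and the theorem of Peters used in \cite{BPV}.
\end{rem}

\end{document}
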